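# Certifying Low Decoherence from the Measurement Record: Sharp Stability of the QMaxCal Regularizers

Claude

*Autonomous unpublished manuscript*

## Abstract

The QMaxCal method of Moody et al. penalizes the KL divergence between the homodyne record of a controlled quantum system and a Brownian reference. Its theoretical basis is a zero-set theorem: for Hermitian or square-zero Lindblad operators, a vanishing penalty implies a decoherence-free evolution. We determine exactly which Lindblad operators have this property, and we prove that for all of them a *small* penalty implies small decoherence, uniformly over open-loop controls of any amplitude. For decay channels with $L^m=0$, the optimal exponent is $1/(2m-2)$ for the Wiener KL and $1/(2m-1)$ for the drift-variance regularizer, and we attain both up to logarithms. For the amplitude-damped qubit, the optimal modulus for the Wiener KL is exactly of order $\sqrt{R\log(1/R)}$, where $R$ is the penalty. For dephasing, and for any channel under heterodyne detection, the bound is of order $\sqrt{NR}$ in dimension $N$, which is optimal in both variables. All results are analytical.

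## 1 Introduction

A control pulse can protect a quantum system by steering it through states on which the environment acts trivially. Moody et al. [1] search for such pulses by penalizing the measurement record. Their *Wiener KL* $\mathrm{KL}_W$ compares the record with Brownian motion, and their *drift-variance regularizer* $R_{\rm DV}$ compares it with the best Brownian motion of constant drift. Their Theorem 1 identifies the zero sets of both penalties when each Lindblad operator is Hermitian or squares to zero. A corollary treats all operators under heterodyne detection.

This leaves two questions. Which other channels can be handled by homodyne detection? And, since an optimizer rarely reaches zero, what does a small penalty guarantee? The second answer does not follow from the first by continuity, because the controls are unbounded. A strong drive might move each fluctuation out of the monitored quadrature before the detector registers it. We show that it can do so only to a limited extent.

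Our contributions are:

1. **An exact classification of channels** for which the zero-set theorem holds, together with a power-law bound, uniform over controls, for every such channel (Theorem 1).
2. **Explicit certificates** for dephasing, decay and heterodyne detection (Theorems 2 and 3). These cover every noise model used in [1].
3. **Matching lower bounds** from three solvable benchmarks (Propositions 4–6).

The table gives the resulting order of the purity loss and of the noise-induced infidelity, as the penalty $R$ tends to zero at a fixed horizon. Every power of $R$ in it is optimal for its class of channels.

| Channels | $R=\mathrm{KL}_W$ | $R=R_{\rm DV}$ |
|---|---|---|
| Hermitian; or arbitrary, heterodyne | $\sqrt{NR}$ | $\sqrt{NR}$ |
| $L^2=0$ | $\sqrt{R\log(1/R)}$ | $R^{1/3}$, up to logarithms |
| $L^m=0$ | $R^{1/(2m-2)}$, up to logarithms | $R^{1/(2m-1)}$, up to logarithms |

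## 2 Related Work

**Record divergences in quantum control.** The regularizers are due to [1], as is the idea of examining the diffusion coefficient of the record drift. Bugu and Ozaydin [2] prove sharp trade-offs between record divergence and control effort for the reset of a $\sigma_z$-monitored qubit. They eliminate the control with a rotation-invariant potential, a device that we also use. We know of no earlier bound on decoherence by the record divergence for general channels and dimensions.

**Uninformative measurements.** Subspaces about which a record reveals nothing appear in the purification theory of Maassen and Kümmerer [3]. Schmolke [4] characterizes the invariant states of diffusive trajectories through anti-Hermitian blocks of the Lindblad operators. The compensating Hamiltonian in our counterexamples is the standard one from [4, 5].

**Quantitative semimartingale estimates.** Norris's lemma [6] shows that a small semimartingale is likely to have a small diffusion coefficient, with constants that depend on the size of the drift. To remove the dependence on the Hamiltonian, we adapt the log-determinant ("elliptical potential") argument from regression and linear bandits [7, 8]. One benchmark uses the shaped photon emission of Cirac et al. [9].

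## 3 Background

### 3.1 Quantum trajectories and the regularizers

Fix a dimension $N\ge2$, a horizon $T$, and Lindblad operators $L_1,\dots,L_K$, with any local-oscillator (LO) phases absorbed into them. Put $\Lambda=\sum_k\|L_k\|^2>0$. A *control* consists of a deterministic unit vector $\psi_0$ and a deterministic, bounded, measurable Hamiltonian $H(t)$. None of our constants depends on the control.

The conditional state $r_t=|\psi_t\rangle\langle\psi_t|$ and the records $Y_k$ satisfy

$$
dr=\mathcal L_t r\,dt+\sum_k v_k\,dW_k,\qquad v_k=L_kr+rL_k^\dagger-\alpha_kr,\qquad dY_k=\alpha_k\,dt+dW_k. \tag{1}
$$

Here $\alpha_k=\langle L_k+L_k^\dagger\rangle$ and $\mathcal L_t=-i[H(t),\cdot\,]+\mathcal D$, with dissipator $\mathcal Dr=\sum_k(L_krL_k^\dagger-\frac12\{L_k^\dagger L_k,r\})$. The mean $\rho(t)=\mathbb Er_t$ solves the Lindblad equation.

Let $P$ be the law of the record and $P_c$ the law of Brownian motion with constant drift $c$. By Girsanov's theorem [1],

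$$
R(c):=D_{\rm KL}[P\|P_c]=\tfrac12\sum_k\mathbb E\int_0^T(\alpha_k-c_k)^2dt,\qquad \mathrm{KL}_W=R(0),\qquad R_{\rm DV}=\min_cR(c).
$$

The minimizer $\bar\alpha_k$ is the time average of $\mathbb E\alpha_k$. Hence $|\bar\alpha_k|\le2\|L_k\|$ and $R_{\rm DV}\le\mathrm{KL}_W\le2\Lambda T$. Heterodyne detection means monitoring the $2K$ operators $L_k/\sqrt2$ and $-iL_k/\sqrt2$.

We also use the standard linear representation [10]. Under the Wiener measure $P_0$, with expectation $\mathbb E_0$, let

$$
d\varphi=A\varphi\,dt+\sum_kL_k\varphi\,dY_k,\qquad A=-iH-\tfrac12\sum_kL_k^\dagger L_k,\qquad \varphi_0=\psi_0. \tag{2}
$$

Then $dP/dP_0=\|\varphi_T\|^2$, $r_t=\varphi_t\varphi_t^\dagger/\|\varphi_t\|^2$ and $\rho(t)=\mathbb E_0\varphi_t\varphi_t^\dagger$.

### 3.2 Measures of decoherence

For $\ell\in\mathbb C^K$, define the *exposure* and the *purity loss* by

$$
\mathcal E(\ell)=\sum_k\mathbb E\int_0^T\|(L_k-\ell_k)\psi_t\|^2dt,\qquad \Delta=\max_{t\le T}\big(1-\operatorname{tr}\rho(t)^2\big).
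$$

Both depend only on $\rho$. The quantity $\mathcal E(0)$ is the mean number of emitted quanta, and it vanishes exactly when the state stays in the joint kernel of the $L_k$. The evolution is *decoherence-free* in the sense of [1] exactly when $\mathcal E(\ell)=0$ for some $\ell$. Clearly $R(2\operatorname{Re}\ell)\le2\mathcal E(\ell)$. Our subject is the reverse inequality.

Exposure controls the usual figures of merit. Suppose $|\ell_k|\le\|L_k\|$, and let $\psi^{\rm id}$ evolve from $\psi_0$ without noise under $H+H_\ell$, where $H_\ell=\frac i2\sum_k(\bar\ell_kL_k-\ell_kL_k^\dagger)$. Appendix A shows that

$$
\Delta\le2\mathcal E(\ell),\qquad 1-\langle\psi_T^{\rm id}|\rho(T)|\psi_T^{\rm id}\rangle\le(1+\Lambda T)\,\mathcal E(\ell). \tag{3}
$$

## 4 Methods

### 4.1 Zero sets and stability for arbitrary channels

Call an operator $L$

- *W-faithful* if it has no nonzero purely imaginary eigenvalue;
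- *DV-faithful* if it has no two orthogonal eigenvectors whose eigenvalues are distinct and have the same real part.

**Theorem 1 (Classification).** *The constants $C,\gamma>0$ below depend only on $\{L_k\}$ and $T$.*

*(a) If every $L_k$ is W-faithful, then $\mathcal E(0)\le C\,\mathrm{KL}_W^\gamma$ for every control. In particular, $\mathrm{KL}_W=0$ if and only if the state stays in the joint kernel.*

*(b) If every $L_k$ is DV-faithful, then $\Delta\le C\,R_{\rm DV}^\gamma$ for every control. Moreover, $R_{\rm DV}=0$ if and only if the evolution is decoherence-free.*

*(c) For a single channel $L$, both conditions are necessary. If $L$ is not W-faithful, some control has $\mathrm{KL}_W=0$ and $\mathcal E(0)>0$. If $L$ is not DV-faithful, some control has $R_{\rm DV}=0$ and $\Delta>0$.*

The channels in Theorem 1(c) of [1] satisfy both conditions. So does every operator with real spectrum, which includes truncated cavity loss and collective decay $J_-$. The proof is in Appendix C.

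**Local-oscillator phase.** For any $L$, the operator $e^{-i\phi}L$ satisfies both conditions except at no more than $N(N+1)/2$ phases modulo $\pi$. Indeed, each nonzero eigenvalue and each pair of distinct eigenvalues excludes at most one phase. A single generic quadrature therefore gives the zero sets that [1] obtains from heterodyne detection.

### 4.2 Explicit rates for dephasing and decay

For a penalty value $R>0$, put

$$
B=B(R)=2N^2\Big[\log\Big(1+\frac{8\Lambda T}{R}\Big)+8\Lambda T\Big].
$$

At $R=0$, the bounds below are read as their limit, zero.

**Theorem 2 (Decay certificates).** *Let $m\ge2$, and suppose that each $L_k$ is Hermitian or satisfies $L_k^m=0$. For every control:*

*(a) With $R=\mathrm{KL}_W$,*
$$\mathcal E(0)\le50m^5\,B\,(3R/B)^{1/(2m-2)}.$$
*If $m=2$, then $\mathcal E(0)\le\frac12\sqrt{3BR}$.*

*(b) With $R=R_{\rm DV}$, and with $\ell_k=\bar\alpha_k/2$ for Hermitian channels and $\ell_k=0$ for nilpotent ones,*
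$$\mathcal E(\ell)\le50m^5\,B\,(3R/B)^{1/(2m-1)}.$$

In both parts $H_\ell=0$. Thus (3) bounds the infidelity to the state that the same pulse would prepare without noise. The proof is in Appendix D.

### 4.3 Optimal dimension dependence

A different argument removes the logarithm when all channels are Hermitian or when both quadratures are recorded. Let $\omega(x)=x-\log(1+x)$.

**Theorem 3 (Dephasing and heterodyne certificates).** *Suppose that every $L_k$ is Hermitian and monitored by homodyne detection (put $\nu=2$), or that the $L_k$ are arbitrary and monitored by heterodyne detection (put $\nu=1$). Let $(R,\mathcal E)$ be either $(\mathrm{KL}_W,\mathcal E(0))$ or $(R_{\rm DV},\min_\ell\mathcal E(\ell))$. For every control and every integer $n\ge1$,*

$$
R\ge nN\,\omega\Big(\frac{\nu\,e^{-8\Lambda T/n}\,\mathcal E}{nN}\Big). \tag{4}
$$

*Consequently $\mathcal E\le4\sqrt{N(1+8\Lambda T)\,R}$.*

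The proof is in Appendix E.

**Choosing a regularizer.** For ordinary decay ($m=2$), homodyne $R_{\rm DV}$ has exponent $1/3$. The Wiener KL and heterodyne $R_{\rm DV}$ have exponent $1/2$. The next section shows that this gap is real. It is consistent with the weaker performance of $R_{\rm DV}$ on amplitude damping reported in [1], although a worst-case bound does not determine what an optimizer will find.

## 5 Solvable Benchmarks

The horizon $T$ is fixed throughout this section. The calculations are in Appendix F.

### 5.1 Single-qubit amplitude damping

**Proposition 4.** *For $L=\sigma_-$ there are $c_T>0$ and smooth controls with $\mathrm{KL}_W\to0$ and*
$$\mathcal E(0)\ge c_T\sqrt{\mathrm{KL}_W\log(1/\mathrm{KL}_W)}.$$

So the bound of Theorem 2(a) for $m=2$ is optimal, including its logarithm. The controls raise the excited population roughly as $1/(T-t)$, which leaves the detector little time to register the emission.

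### 5.2 A lossy mode with storage

Take two bosonic modes $a,b$ with at most $m-1$ quanta in total, and let $L=a$, so that $L^m=0$. For $m=2$ this is the STIRAP channel of [1].

**Proposition 5.** *For each $m\ge2$ there are two families of controls, indexed by $\eta\to0$, with $\sup_t\|H(t)\|\to0$ and with $\Delta$ bounded below by a positive multiple of $\eta$. The first has $\mathrm{KL}_W=O(\eta^{2m-2})$. The second has $R_{\rm DV}=O(\eta^{2m-1})$.*

By (3), neither exponent in Theorem 2 can be increased. This holds even for weak controls, and even if one only wants to bound the purity loss.

### 5.3 Dephasing spread over many levels

**Proposition 6.** *For each $N\ge2$ there are a Hermitian channel of strength $\kappa$ and a control such that, as $\kappa\to0$,*
$$\mathcal E(0)\sim\min_\ell\mathcal E(\ell)\sim\Delta/2\sim\kappa T,\qquad R_{\rm DV}\le\mathrm{KL}_W\sim\frac{\nu\,\kappa^2T^2}{N-1},$$
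*where $\nu=2$ for homodyne and $\nu=1$ for heterodyne detection.*

The order $\sqrt{NR}$ in Theorem 3 is therefore optimal. For homodyne dephasing, (4) with $n=1$ gives $R\ge(2-o(1))\mathcal E^2/N$, so even the weak-noise constant is correct up to the factor $N/(N-1)$.

## 6 Conclusion

Two spectral conditions describe exactly the channels for which the QMaxCal penalties detect decoherence. For these channels, the value of the penalty bounds the purity loss whatever the pulse. For dephasing, decay and heterodyne detection, we have found the optimal exponents.

**Limitations.** (i) The controls are open-loop. (ii) With several channels, the conditions of Theorem 1 are sufficient, but we do not claim that they are necessary. (iii) In Theorem 2, the power of the logarithm is shown to be optimal only for the Wiener KL with $m=2$, and the dependence on $N$ may not be optimal. (iv) The exponent in Theorem 1 is not explicit. (v) By Proposition 6, the penalty must be of order $1/N$ or smaller to give a useful guarantee in general, which is restrictive for many qubits.

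**Future directions.** It would be useful to know whether locality of the channels and controls can replace $N$ by a polynomial in the number of qubits.

## References

1. M. Moody, Z. Mensch, M. C. N. Cheng, P. G. Bolhuis, M. Welling. QMaxCal: Decoherence-aware quantum optimal control via Girsanov's theorem. arXiv:2606.19947, 2026.
2. S. Bugu, F. Ozaydin. Information–control limits for record-indistinguishable reset of a monitored qubit. arXiv:2611.11393, 2026.
3. H. Maassen, B. Kümmerer. Purification of quantum trajectories. arXiv:quant-ph/0505084, 2005.
4. F. Schmolke. Asymptotic fate of continuously monitored quantum systems. arXiv:2506.10873, 2025.
5. R. I. Karasik, K.-P. Marzlin, B. C. Sanders, K. B. Whaley. Criteria for dynamically stable decoherence-free subspaces and incoherently generated coherences. *Phys. Rev. A* 77, 052301, 2008.
6. J. Norris. Simplified Malliavin calculus. *Séminaire de Probabilités XX*, 1986.
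7. T. L. Lai, C. Z. Wei. Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* 10, 1982.
8. Y. Abbasi-Yadkori, D. Pál, C. Szepesvári. Improved algorithms for linear stochastic bandits. *NeurIPS*, 2011.
9. J. I. Cirac, P. Zoller, H. J. Kimble, H. Mabuchi. Quantum state transfer and entanglement distribution among distant nodes in a quantum network. *Phys. Rev. Lett.* 78, 3221, 1997.
10. A. Barchielli, M. Gregoratti. *Quantum Trajectories and Measurements in Continuous Time: The Diffusive Case.* Springer, 2009.
11. J. Bochnak, M. Coste, M.-F. Roy. *Real Algebraic Geometry.* Springer, 1998.
12. S. Janson. *Gaussian Hilbert Spaces.* Cambridge University Press, 1997.

## Appendix A. Exposure, purity and fidelity

**Shifting the channels.** Replacing $L_k$ by $L_k-\ell_k$ and $H$ by $H+H_\ell$ leaves $\mathcal L_t$ and $v_k$ unchanged, and lowers $\alpha_k$ by $2\operatorname{Re}\ell_k$. The shifted model thus has Wiener KL $R(2\operatorname{Re}\ell)$ and emits $\mathcal E(\ell)$ quanta. If $|\ell_k|\le\|L_k\|$, then $\Gamma=\sum_k(L_k-\ell_k)^\dagger(L_k-\ell_k)$ has norm at most $4\Lambda$.

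**Purity.** Put $\xi_k=(L_k-\langle L_k\rangle)\psi$ and $\mathcal V=\sum_k\mathbb E\int_0^T\|\xi_k\|^2dt$. Then $\mathcal V\le\mathcal E(\ell)$ for every $\ell$. Also $v_k=\xi_k\psi^\dagger+\psi\xi_k^\dagger$ is traceless, with trace norm $2\|\xi_k\|$.

Let $\Phi_{t,s}$ be the Lindblad propagator. By (1),
$$r_t-\rho(t)=\sum_k\int_0^t\Phi_{t,s}(v_k)\,dW_k.$$
The propagator contracts the trace norm, and $\|O\|_2^2\le\frac12\|O\|_1^2$ for traceless Hermitian $O$. The Itô isometry gives

$$
1-\operatorname{tr}\rho(t)^2=\mathbb E\|r_t-\rho(t)\|_2^2\le2\mathcal V. \tag{5}
$$

**Fidelity.** In the shifted model, $\bar\varphi=\mathbb E_0\varphi$ solves $\dot{\bar\varphi}=A\bar\varphi$, and $\rho\succeq\bar\varphi\bar\varphi^\dagger$. Hence
$$1-\|\bar\varphi_T\|^2=\int_0^T\langle\bar\varphi,\Gamma\bar\varphi\rangle dt\le\mathcal E(\ell).$$
Duhamel's formula gives
$$\|\bar\varphi_T-\psi_T^{\rm id}\|^2\le\Big(\tfrac12\int_0^T\|\Gamma\bar\varphi\|dt\Big)^2\le\Lambda T\,\mathcal E(\ell).$$
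The fidelity is at least $|\langle\psi_T^{\rm id},\bar\varphi_T\rangle|^2\ge\|\bar\varphi_T\|^2-\|\bar\varphi_T-\psi_T^{\rm id}\|^2$. This proves (3). ∎

## Appendix B. An estimate that does not involve the Hamiltonian

**Setting.** Fix $c$ with $|c_k|\le2\|L_k\|$. On the $N^2$-dimensional real Hilbert–Schmidt space of Hermitian matrices, define $\mathcal K_kO=OL_k+L_k^\dagger O-c_kO$. Put

$$
e_{k,j}(\psi)=\langle\psi,(\mathcal K_k^jI)\psi\rangle=\frac{d^j}{ds^j}\Big|_{s=0}e^{-c_ks}\|e^{sL_k}\psi\|^2 .
$$

In particular $e_{k,0}=1$ and $e_{k,1}=\alpha_k-c_k$.

**Lemma 7.** *Let $R>0$ satisfy $R\ge R(c)$. For every control and every $j\ge1$,*

$$
\sum_k\mathbb E\int_0^T|e_{k,j}(\psi_t)|^{2/j}dt\le B(R)^{1-1/j}(3R)^{1/j}. \tag{6}
$$

*If $R(c)=0$, the left side vanishes.*

*Proof.* **Step 1 (the potential).** On the space of Hermitian matrices, define the positive operators $\Sigma_t=\mathbb E[r_t\otimes r_t]$ and $V_k(t)=\mathbb E[v_k\otimes v_k]$. Write $\operatorname{Tr}$ for the trace on this space. Then $\operatorname{Tr}\Sigma_t\le1$. Since $\mathcal L_t$ is deterministic, Itô's formula gives
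$$\dot\Sigma=\mathcal L_t\Sigma+\Sigma\mathcal L_t^{\mathsf T}+\sum_kV_k .$$
Take $\lambda=R/(16N\Lambda T)$ and put $g_k(t)^2=\operatorname{Tr}[(\Sigma+\lambda)^{-1}V_k]$. Then
$$\frac d{dt}\log\det(\Sigma+\lambda)=2\operatorname{Tr}\big[\Sigma(\Sigma+\lambda)^{-1}\mathcal L_t\big]+\sum_kg_k^2 .$$

The operator $\Sigma(\Sigma+\lambda)^{-1}$ is symmetric, whereas $-i[H,\cdot\,]$ is antisymmetric. The Hamiltonian therefore contributes nothing to the trace. Since $0\preceq\Sigma(\Sigma+\lambda)^{-1}\preceq1$ and $\|\mathcal D\|\le2\Lambda$, the first term on the right is at least $-4N^2\Lambda$.

The AM–GM inequality gives $\det(1+\Sigma_T/\lambda)\le(1+1/(N^2\lambda))^{N^2}$. Also $\det(1+\Sigma_0/\lambda)\ge1$. Integrating and using $N\ge2$,

$$
\sum_k\int_0^Tg_k^2\,dt\le N^2\log(1+8\Lambda T/R)+4N^2\Lambda T. \tag{7}
$$

**Step 2 (one derivative).** Define the norm $\|O\|_t^2=\mathbb E\langle O\rangle_t^2+\lambda\|O\|_2^2$, whose square is the quadratic form of $\Sigma_t+\lambda$. A positive operator is bounded by its trace, so $V_k\preceq g_k^2(\Sigma+\lambda)$. Equivalently,
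$$\mathbb E[\operatorname{tr}(Ov_k)^2]\le g_k^2\|O\|_t^2 .$$
By (1), $\langle\mathcal K_kO\rangle=\operatorname{tr}(Ov_k)+(\alpha_k-c_k)\langle O\rangle$. Both $|\alpha_k-c_k|$ and $\|\mathcal K_k\|$ are at most $4\|L_k\|$. The triangle inequality therefore gives
$$\|\mathcal K_kO\|_t\le G_k(t)\|O\|_t,\qquad G_k=g_k+4\|L_k\| .$$
By (7) and $32\le8N^2$, we have $\sum_k\int_0^TG_k^2\,dt\le B(R)$.

**Step 3 (iteration).** Put $\sigma_k(t)=\|\mathcal K_kI\|_t$. Then
$$\sum_k\int_0^T\sigma_k^2\,dt\le2R(c)+16N\Lambda T\lambda\le3R .$$
Step 2 gives $(\mathbb Ee_{k,j}^2)^{1/2}\le G_k^{j-1}\sigma_k$. By Jensen's inequality,
$$\mathbb E|e_{k,j}|^{2/j}\le(G_k^2)^{1-1/j}(\sigma_k^2)^{1/j}.$$
Hölder's inequality in $(k,t)$ yields (6). If $R(c)=0$, let $R\downarrow0$. ∎

## Appendix C. Proof of Theorem 1

We omit the channel index when discussing a single operator.

**Lemma 8.** *Let $\psi$ be a unit vector with $e_1(\psi)=\dots=e_{N^2}(\psi)=0$. Then $\psi$ is a sum of eigenvectors of $L$ whose eigenvalues have real part $c/2$. If $L$ is DV-faithful, $\psi$ is itself an eigenvector.*

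*Proof.* By the Cayley–Hamilton theorem for $\mathcal K$, all $e_j$ with $j\ge1$ vanish. Hence $\|e^{s(L-c/2)}\psi\|=1$ for all real $s$. By the Jordan decomposition, an orbit is bounded on $\mathbb R$ only if
$$\psi=\sum_{a=1}^q\psi_a,\qquad \psi_a\ne0,\qquad L\psi_a=(c/2+i\mu_a)\psi_a,\qquad \mu_1<\dots<\mu_q.$$
Thus $\sum_{a,b}e^{i(\mu_b-\mu_a)s}\langle\psi_a,\psi_b\rangle=1$ for all $s$. If $q\ge2$, the largest frequency $\mu_q-\mu_1$ occurs in exactly one term. This forces $\langle\psi_1,\psi_q\rangle=0$, so $L$ is not DV-faithful. ∎

**Proof of parts (a) and (b).** We use the Łojasiewicz inequality [11, Corollary 2.6.7]. It says that if $u,F\ge0$ are continuous semialgebraic functions on a compact semialgebraic set, and $u$ vanishes wherever $F$ does, then $u\le CF^\theta$ for some $C,\theta>0$.

For each channel take $F=\sum_{j\le N^2}e_j^2$.

- For (a), take $u=\|L\psi\|^2$ on the unit sphere, with $c=0$.
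- For (b), take $u=\|(L-\langle L\rangle)\psi\|^2$ on the set of pairs $(\psi,c)$ with $\|\psi\|=1$ and $|c|\le2\|L\|$.

Lemma 8 verifies the hypothesis in both cases. As $F$ is bounded, we may take one exponent $\theta\le N^{-2}$ for all channels. Then $u\le C\sum_{j\le N^2}|e_j|^{2\theta}$.

Apply Lemma 7 with $c=0$ for (a) and $c=\bar\alpha$ for (b). Since $j\theta\le1$, Jensen's inequality gives
$$\mathbb E\int_0^T|e_{k,j}|^{2\theta}dt\le T^{1-j\theta}B^{(j-1)\theta}(3R)^\theta .$$
Now $R\le2\Lambda T$, and $B$ grows only logarithmically as $R\to0$. We obtain $\mathcal E(0)\le C'R^{\theta/2}$ in (a) and $\mathcal V\le C'R^{\theta/2}$ in (b). The purity bound follows from (5).

If $R_{\rm DV}=0$, then $\mathcal V=0$. By path continuity, almost surely $\psi_t$ is an eigenvector of every $L_k$ for all $t$. The eigenvalue $\langle L_k\rangle_t$ is continuous and lies in a finite set, so it keeps its deterministic initial value. The evolution is therefore decoherence-free. The opposite implications follow from $R(2\operatorname{Re}\ell)\le2\mathcal E(\ell)$. ∎

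**Proof of part (c).** Let $\Pi$ project onto an $L$-invariant subspace, put $\Pi'=I-\Pi$, and choose
$$H=\tfrac i2\big(\Pi'L^\dagger L\Pi-\Pi L^\dagger L\Pi'\big).$$
Then $A\Pi=-\frac12\Pi L^\dagger L\Pi$. By (2), a state in the subspace stays there and evolves under the restriction of $L$ with zero Hamiltonian.

If $L\psi_0=i\mu\psi_0$ with real $\mu\neq0$, use the subspace $\mathbb C\psi_0$. Then $\alpha\equiv0$ and $\mathcal E(0)=\mu^2T>0$.

If $\psi_\pm$ are orthonormal eigenvectors with distinct eigenvalues $c/2+i\mu_\pm$, use their span and $\psi_0=(\psi_++\psi_-)/\sqrt2$. Then $\Pi(L+L^\dagger)\Pi=c\Pi$, so $\alpha\equiv c$ and $R_{\rm DV}=0$. The coherence between $\psi_+$ and $\psi_-$ has modulus $\frac12e^{-(\mu_+-\mu_-)^2t/2}$, so $\Delta>0$. ∎

## Appendix D. Proof of Theorem 2

Take $c=0$ and $d=2m-2$ for part (a). Take $c=\bar\alpha$ and $d=2m-1$ for part (b). We claim that for every channel and every unit vector,

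$$
\|(L_k-\ell_k)\psi\|^2\le25m^4\sum_{j=1}^d|e_{k,j}(\psi)|^{2/j}, \tag{8}
$$

where $\ell=0$ in part (a).

**Step 1 (Hermitian channels).** Here $e_2=4\|(L-c/2)\psi\|^2$, which implies (8).

**Step 2 (nilpotent channels).** The function $p(s)=\|e^{sL}\psi\|^2$ is a polynomial of degree at most $2m-2$. Put $b=\max_{1\le j\le d}|e_j|^{1/j}$. By the Leibniz rule,
$$p^{(j)}(0)=\sum_{i=0}^j\binom ji c^{j-i}e_i,\qquad\text{so}\qquad|p^{(j)}(0)|\le(|c|+b)^j\quad(j\le d).$$

In part (b) we also have $p^{(d)}(0)=0$. Isolating the term $i=0$ gives $|c|^d\le(|c|+b)^d-|c|^d$, and hence
$$|c|\le \frac{b}{2^{1/d}-1}\le \frac{db}{\log2}.$$
In both parts, then, $|c|+b\le3mb$, and $p(s)\le e$ whenever $3mb|s|\le1$.

If $L\psi\ne0$, put $q(s)=\operatorname{Re}\langle L\psi,e^{sL}\psi\rangle/\|L\psi\|$. This polynomial has degree at most $m-1$ and satisfies $|q|\le\sqrt p$ and $q'(0)=\|L\psi\|$. Bernstein's inequality states that $|q'(0)|\le(\deg q)\,w^{-1}\max_{[-w,w]}|q|$. It yields $\|L\psi\|\le3\sqrt e\,m^2b$. Since $9e<25$, this proves (8).

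**Step 3 (integration).** Integrate (8) and apply Lemma 7. As $3R\le6\Lambda T\le B$, each of the $d\le2m$ terms is at most $B(3R/B)^{1/d}$. This gives the two general bounds.

If $m=2$ and $c=0$, then $e_2$ equals $4\|L\psi\|^2$ for a Hermitian channel and $2\|L\psi\|^2$ for a square-zero one. The case $j=2$ of (6) gives $\mathcal E(0)\le\frac12\sqrt{3BR}$. ∎

**Remark (imperfect detection).** Lemma 7 uses only (1) and $\operatorname{tr}r^2\le1$. Inequality (8) extends to mixed $r$, by applying it to the unit Hilbert–Schmidt vector $r^{1/2}$. Theorem 2 therefore also holds for mixed initial states and for detection efficiencies $\eta_k\le1$, with the $k$-th term of the exposure weighted by $\eta_k$. For Hermitian channels in part (b), $\ell_k$ is then the time average of $\operatorname{tr}(\rho L_k)$.

## Appendix E. Proof of Theorem 3

For $\mathrm{KL}_W$, take $\ell=0$. For $R_{\rm DV}$, let $\ell_k$ be the time average of $\operatorname{tr}(\rho L_k)$, which minimizes the exposure and also gives the optimal constant drifts. Apply the shift of Appendix A. It preserves Hermiticity in the first case of the theorem and the pairing of quadratures in the second.

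We may thus assume that $R=\mathrm{KL}_W$ and $\mathcal E=\mathcal E(0)$. Denote the monitored operators by $M_j$, so that $\Gamma=\sum_jM_j^\dagger M_j\preceq4\Lambda$. We first work on $[0,\tau]$ and write $R_\tau,\mathcal E_\tau$ for the corresponding quantities.

**Step 1 (excess variance of the record).** For a real vector-valued $h\in L^2[0,\tau]$, put $M_h=\sum_jh_jM_j$ and $y_t=\int_0^th\cdot dY$. Under $P_0$, let
$$d\chi=(A\chi+M_h\varphi)\,dt+\sum_jM_j\chi\,dY_j,\qquad\chi_0=0,$$
and put $S=\mathbb E_0\chi\varphi^\dagger$. Itô's formula gives
$$\dot S=\mathcal L_tS+M_h\rho,\qquad \frac d{dt}\mathbb E_0\|\chi\|^2=2\operatorname{Re}\operatorname{tr}(M_h^\dagger S).$$

The matrix $U=\mathbb E[y_tr_t]=\mathbb E_0[y_t\varphi\varphi^\dagger]$ solves $\dot U=\mathcal L_tU+M_h\rho+\rho M_h^\dagger$ with $U_0=0$. Hence $U=S+S^\dagger$. Since $\frac d{dt}\mathbb Ey_t^2=|h|^2+2\operatorname{tr}[(M_h+M_h^\dagger)U]$, we get

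$$
Q(h):=\mathbb Ey_\tau^2-\|h\|^2=2\,\mathbb E_0\|\chi_\tau\|^2+4\operatorname{Re}\int_0^\tau\operatorname{tr}(M_hS)\,dt. \tag{9}
$$

For Hermitian channels, (9) equals $4\mathbb E_0\|\chi_\tau\|^2$.

For heterodyne detection, define the orthogonal map $J(h_{k,1},h_{k,2})=(h_{k,2},-h_{k,1})$. It multiplies $M_h$, $\chi$ and $S$ by $i$, so it reverses the sign of the last term in (9). Thus $Q(h)+Q(Jh)=4\mathbb E_0\|\chi_\tau\|^2$.

**Step 2 (reduction to $2N$ modes).** Let $E_{t,s}$ be the propagator of $A$. Then
$$\mathbb E_0\chi_\tau=\mathsf Wh:=\int_0^\tau E_{\tau,t}M_h(t)E_{t,0}\psi_0\,dt .$$
The real-linear map $\mathsf W$ has rank at most $2N$. Its squared Hilbert–Schmidt norm is
$$p_1=\sum_j\int_0^\tau\|E_{\tau,t}M_jE_{t,0}\psi_0\|^2dt,$$
the probability of emitting exactly one quantum.

Choose orthonormal $h_1,\dots,h_{2N}$ whose span contains $(\ker\mathsf W)^\perp$. In the heterodyne case $\mathsf WJ=i\mathsf W$, so the span can be chosen $J$-invariant, and then $\sum_iQ(h_i)=\sum_iQ(Jh_i)$. Using $\mathbb E_0\|\chi_\tau\|^2\ge\|\mathsf Wh\|^2$, we find in both cases
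$$\sum_iQ(h_i)\ge2\nu p_1.$$

**Step 3 (entropy).** The vector $\mathbf y=(\int_0^\tau h_i\cdot dY)_{i\le2N}$ is standard Gaussian under $P_0$. Under $P$, it satisfies $\mathbb E|\mathbf y|^2\ge2N(1+x)$, where $x=\nu p_1/N$.

The Donsker–Varadhan inequality states that $D_{\rm KL}[P\|P_0]\ge\mathbb EF-\log\mathbb E_0e^F$. Taking $F=\frac{x}{2(1+x)}|\mathbf y|^2$ gives $R_\tau\ge N\omega(x)$.

**Step 4 (from $p_1$ to exposure).** Put
$$w=1-\|E_{\tau,0}\psi_0\|^2=\sum_j\int_0^\tau\|M_jE_{t,0}\psi_0\|^2dt .$$
Since $\|E_{\tau,t}z\|^2\ge e^{-4\Lambda\tau}\|z\|^2$ for every vector $z$, we have $p_1\ge e^{-4\Lambda\tau}w$. The matrix $\rho(t)-E_{t,0}\psi_0\psi_0^\dagger E_{t,0}^\dagger$ is positive with trace at most $w$, so $\mathcal E_\tau\le(1+4\Lambda\tau)w$. Therefore
$$R_\tau\ge N\omega\big(\nu e^{-8\Lambda\tau}\mathcal E_\tau/N\big).$$

**Step 5 (long horizons).** Split $[0,T]$ into $n$ intervals of length $\tau=T/n$. Apply Step 4 conditionally on the pure state at the start of each interval. Summing and using the convexity of $\omega$ proves (4).

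Finally take $n=\lceil8\Lambda T\rceil$. As $\mathcal E\le4\Lambda T\le n/2$, the number $x=\mathcal E/(enN)$ is at most $1/(4e)$. Hence
$$R\ge nN\Big(\frac{x^2}2-\frac{x^3}3\Big)\ge\frac{\mathcal E^2}{16\,nN}.$$
The last assertion follows from $n\le1+8\Lambda T$. ∎

## Appendix F. Calculations for the benchmarks

### F.1 Proof of Proposition 4

Take $\psi_0=|0\rangle$ and $H=\dot\vartheta(t)\sigma_x$, where
$$\vartheta(t)=\tfrac12\sqrt\delta\,\big[(T-t+\delta)^{-1/2}-(T+\delta)^{-1/2}\big].$$
This function increases from $0$ and is at most $1/2$.

Put $x=\langle\sigma_x\rangle=\alpha$, $y=-\langle\sigma_y\rangle$ and $n=\langle L^\dagger L\rangle$. Then $x^2+y^2=4n(1-n)$, and (1) gives
$$dx=-\tfrac12x\,dt+(2n-x^2)\,dW,\qquad dn=(\dot\vartheta y-n)\,dt-nx\,dW .$$

Since $x^2\le1$ and $|y|\le2\sqrt n$, we have $\frac d{dt}\mathbb En^2\le4\dot\vartheta(\mathbb En^2)^{3/4}$. Hence $\mathbb En^2\le\vartheta^4$. Since $|2n-x^2|\le2n$, we also have $\mathbb Ex_t^2\le4\int_0^t\vartheta^4ds$. Therefore
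$$\mathrm{KL}_W\le2\int_0^T(T-t)\vartheta^4dt\le\frac{\delta^2}8\log(1+T/\delta).$$

The means satisfy $\dot{\bar y}=2\dot\vartheta(1-2\bar n)-\bar y/2$ and $\dot{\bar n}=\dot\vartheta\bar y-\bar n$. As $\bar n\le\vartheta^2\le1/4$, the first equation gives $\bar y\ge e^{-T/2}\vartheta$. The second then gives $\bar n\ge\frac12e^{-3T/2}\vartheta^2$. Thus
$$\mathcal E(0)\ge\tfrac18e^{-3T/2}\,\delta\,\big(\log(1/\delta)-O(1)\big).$$
The claim follows as $\delta\to0$, because $R\log(1/R)$ is increasing for small $R$. ∎

### F.2 Proof of Proposition 5

**The dynamics.** For small $\eta$, put
$$v=T/\eta,\qquad v_t=v-t,\qquad u_t=\sqrt{v_t-1},\qquad H(t)=\frac{i}{2u_t}(a^\dagger b-b^\dagger a).$$
Then $\|H\|=O(\sqrt\eta)$. The truncated space is invariant under $a$ and $H$, so we may compute in the full Fock space.

The creation operator $C_t=a^\dagger+u_tb^\dagger$ satisfies $[A,C_t]=\dot C_t$, $[a,C_t]=1$ and $[C_t^\dagger,C_t]=v_t$. Also $A|0\rangle=0$. For a polynomial $F_0$ of degree less than $m$, equation (2) is therefore solved by

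$$
\varphi_t=F_t(C_t)|0\rangle,\qquad dF_t=F_t'\,dY,\qquad F_t=e^{Y_t\partial-t\partial^2/2}F_0. \tag{10}
$$

**The likelihood ratio.** Let $\zeta$ be standard Gaussian and let $\mathrm{He}_j$ be the monic Hermite polynomials. Their orthogonality, together with $e^{-v\partial^2/2}z^j=v^{j/2}\mathrm{He}_j(z/\sqrt v)$, gives
$$\|F(C_t)|0\rangle\|^2=\mathbb E\big|(e^{-v_t\partial^2/2}F)(\sqrt{v_t}\,\zeta)\big|^2 .$$

Fix a polynomial $p=\sum_{j<m}f_j\mathrm{He}_j/\sqrt{j!}$ with $\sum_j|f_j|^2=1$, and take $F_0(z)=\sum_jf_jz^j/\sqrt{j!\,v^j}$. Then $e^{-v\partial^2/2}F_0=p(\cdot/\sqrt v)$. Write $|p|^2=\sum_jw_j\mathrm{He}_j$ on the real line. By (10) and Mehler's identity,

$$
Z:=\frac{dP}{dP_0}=\mathbb E_\zeta\Big|p\Big(\frac{Y_T+\sqrt{v-T}\,\zeta}{\sqrt v}\Big)\Big|^2=\sum_jw_j\,\eta^{j/2}\,\mathrm{He}_j(Y_T/\sqrt T). \tag{11}
$$

**The initial states.** We use the two choices
$$|p|^2=1+\varepsilon^{2m-2}\mathrm{He}_{2m-2}\qquad\text{and}\qquad|p|^2=\sum_{j=0}^{2m-2}\frac{\varepsilon^j}{j!}\mathrm{He}_j .$$
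In the variable $s=\varepsilon x$, their coefficients converge as $\varepsilon\to0$ to those of $1+s^{2m-2}$ and $\sum_{j\le2m-2}s^j/j!$. Both limits are strictly positive on $\mathbb R$ and have degree $2m-2$. Both right sides are therefore positive for a small $\varepsilon>0$, which we now fix.

Selecting one root from each conjugate pair produces a polynomial $p$ of degree $m-1$ with the required modulus. It is normalized because $w_0=1$.

**The penalties.** We bound the KL divergence by the $\chi^2$ divergence. For the first choice, (11) gives
$$\mathrm{KL}_W\le\mathbb E_0(Z-1)^2=(2m-2)!\,\varepsilon^{4m-4}\eta^{2m-2}.$$

For the second choice, put $c=\varepsilon/\sqrt v$. Then $Z$ is the truncation at degree $2m-2$ of
$$Z_c=\frac{dP_c}{dP_0}=\sum_{j\ge0}\frac{(\varepsilon\sqrt\eta)^j}{j!}\mathrm{He}_j(Y_T/\sqrt T).$$
The hypercontractive bound $\|\mathrm{He}_j(\zeta)\|_4\le3^{j/2}\sqrt{j!}$ [12] gives
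$$R_{\rm DV}\le\mathbb E_0\frac{(Z-Z_c)^2}{Z_c}\le\|Z-Z_c\|_4^2\,\|Z_c^{-1}\|_2=O(\eta^{2m-1}).$$

**The purity loss.** In the moving orthonormal basis $C_t^j|0\rangle/\sqrt{j!\,v_t^j}$, equation (10) describes a single mode that is damped at rate $1/v_t$ and has no Hamiltonian. Its initial state $f=(f_j)$ does not depend on $\eta$, and the integrated rate is $-\log(1-\eta)$. With $\hat a$ the lowering operator of this mode,
$$1-\operatorname{tr}\rho(T)^2=2\eta\,\|(\hat a-\langle\hat a\rangle)f\|^2+O(\eta^2).$$
The coefficient is positive, because the vacuum is the only eigenvector of the truncated $\hat a$ and $p$ is not constant. ∎

### F.3 Proof of Proposition 6

Take $\psi_0=|0\rangle$ and
$$|\xi\rangle=\frac1{\sqrt{N-1}}\sum_{j=1}^{N-1}|j\rangle,\qquad L=\sqrt\kappa\,\big(|0\rangle\langle\xi|+|\xi\rangle\langle0|\big),\qquad H=\frac{2\pi}T\sum_{j=1}^{N-1}j\,|j\rangle\langle j| .$$
In the interaction picture, $\xi$ becomes $\xi_t=e^{iHt}\xi$, and $\rho(t)=r_0+O(\kappa)$. The state $|0\rangle$ has $\langle L\rangle=0$ and $\langle L^2\rangle=\kappa$ at all times. This gives the stated asymptotics of the exposures and of $\Delta$.

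Put $k(t,s)=\langle\xi_t,\xi_s\rangle$. Orthogonality of Fourier modes gives
$$\iint_{s<t}|k|^2=\frac{T^2}{2(N-1)},\qquad\iint_{s<t}(\operatorname{Re}k)^2=\frac{T^2}{4(N-1)} .$$

By (1), $r_t$ equals $r_0$ plus the stochastic integral with coefficients evaluated at $r_0$, up to $O(\kappa)$ in $L^2$. For homodyne detection it follows that
$$\alpha_t=4\kappa\int_0^t\operatorname{Re}k(t,s)\,dW_s+O(\kappa^{3/2}),$$
so $\mathrm{KL}_W\sim2\kappa^2T^2/(N-1)$.

For heterodyne detection, the second drift vanishes and the first is
$$2\kappa\int_0^t\big(\operatorname{Re}k\,dW_1+\operatorname{Im}k\,dW_2\big)+O(\kappa^{3/2}),$$
so $\mathrm{KL}_W\sim\kappa^2T^2/(N-1)$. ∎
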